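\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\da}{\mathtt{DA}}
\newcommand{\ia}{\mathtt{IA}}

\title{School Choice with Appeals:\\ Reversal in Every Candid Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A family refused a school place in England can ask an independent panel to admit the child. Cerrone, Hermstr\"uwer and Ortega show that, with strict priorities, Immediate Acceptance (IA) followed by such appeals has an equilibrium that weakly Pareto-dominates Deferred Acceptance (DA). It can also have equilibria that are worse than DA. This paper shows that an arbitrarily small cost per misreported pair of schools removes them. Pure equilibria still exist, and \emph{every} one weakly Pareto-dominates DA, strictly whenever DA is inefficient. Existence and weak dominance extend to all weak priorities with a single tie-break, provided that students may protect a seat from a tied rival. With strict priorities, we find the best of these equilibria in closed form, and show that in random markets all of them have bounded expected average rank, whereas DA's grows logarithmically.

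\medskip
\noindent\textbf{Keywords:} appeals, school choice, minimal dishonesty.

\noindent\textbf{JEL:} D47, C78, C72.
\end{abstract}

\section{Introduction}

In England and Northern Ireland, the output of the school assignment algorithm is not final. Parents can contest a rejection before an independent panel, and a panel that agrees with them adds a seat for their child. Parents who anticipate this review have reason to rank schools differently.

\citet{cho}, henceforth CHO, show that this matters for the comparison of Immediate Acceptance (IA) with Deferred Acceptance (DA). Without appeals, truthful DA weakly Pareto-dominates every equilibrium of IA \citep{es}. CHO's main theorem states that, if priorities are strict and priority violations are corrected on appeal, some equilibrium of IA weakly Pareto-dominates truthful DA.

The two results carry different weight, because the first concerns all equilibria and the second concerns one. CHO stress this limitation, and it is a real one: we show that some equilibrium of IA with appeals is worse than DA whenever there is more than one stable matching. Their theorem also excludes priority ties, which are present in their model and in their experiment. We therefore ask two questions. Do the bad equilibria survive a slight reluctance to misreport? And does the reversal survive ties?

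To answer them we use the minimal dishonesty refinement of \citet{bt}. Among the reports that give a student the best school she can get, she chooses the one that misorders the fewest pairs of schools. With ties we allow one exception, without which equilibria may not exist. A student may rank her school first if a rival with equal priority wants it, since no appeal would return a seat lost to that rival. We call the resulting equilibria \emph{candid}. With strict priorities, they are exactly the pure equilibria of the game with a small cost per misordered pair.

Our main result (Theorem~\ref{thm:main}) is that every school choice problem has a candid equilibrium, and that every candid equilibrium weakly Pareto-dominates DA. The intuition is simple. In a bad equilibrium, a group of students defensively rank first schools that they like less than their DA schools, and so take one another's seats. With appeals, at least one of them has nothing to defend. Anyone who took her seat would have strictly lower priority, so she could rank her favorite school first at no risk.

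With strict priorities we obtain more (Theorem~\ref{thm:strict}). Every candid equilibrium strictly improves on DA whenever DA is inefficient, and at most one student per school misreports. There is a best candid equilibrium. It has a closed form, is immune to coalitional deviations, and weakly Pareto-dominates the equilibrium constructed by CHO. In uniform random markets with $n$ students, even the worst candid equilibrium has expected average rank below $2.32$ for large $n$, against about $\ln n$ under DA.

The refinement cannot be dropped. Nor can the result be extended to mixed equilibria, to a fixed cost of lying, or to school-specific tie-breaks, as we show by example. As in CHO, the gains over DA rely on seats added by the panel, whose cost is outside the model.

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:model} contains the model and the results, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:r2} treats probabilistic appeals.

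\section{Related Literature}\label{sec:lit}

The paper draws on four lines of work.

\paragraph{Models with appeals.} \citet{kojima} and \citet{afacan} study how appeals affect stability and incentives. The model used here is due to CHO, as is the idea that a low-priority student admitted in the first round gives others grounds for appeal. CHO also prove existence results for a probabilistic rule and for a rule that upholds the appeals of tied students. They do not prove a reversal for the strict rule with ties, and none of their welfare theorems covers a whole class of equilibria.

\paragraph{Immediate versus Deferred Acceptance.} \citet{es} show that the equilibrium outcomes of IA are the stable matchings. Proposition~\ref{prop:all} is the counterpart with appeals. From them and from \citet{ps} we borrow the view of IA as ordering applicants first by list position and then by priority. \citet{acy} show that IA can outperform DA in cardinal terms under incomplete information. \citet{ortega} shows that, without appeals, average rank under truthful IA grows at the same rate as under DA.

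\paragraph{Preferences for honesty.} \citet{ds} study partially honest agents, who tell the whole truth unless lying helps. \citet{bt} introduce minimal dishonesty and its local version for stable matching mechanisms. They find that, when both sides are strategic, DA yields the stable matching that is worst for the proposers. In their setting, as in ours, partial honesty is too weak to deliver the result.

\paragraph{Fair matchings and flexible capacities.} Our construction starts by raising admission cutoffs, in the manner of \citet{kk}, although our constraint differs from theirs in that removing a student can violate it. Lemma~\ref{lem:decomp} adapts the classical decomposition lemma for stable matchings \citep{gsot}. \citet{cc} study capacity increases chosen by a planner. Here they arise from play.

\section{Model}\label{sec:model}

We follow CHO. A school choice problem consists of:
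\begin{itemize}
\item a finite set of students $I$;
\item a finite set $S$ containing $m$ \emph{real} schools, with capacities $q_s\ge1$, and the outside option $s_\emptyset$, with infinite capacity;
\item a strict preference $\succ_i$ over $S$ for each student, with weak version $\succsim_i$;
\item a weak priority order $\unrhd_s$ for each school, with strict part $\rhd_s$; and
\item a single tie-break order $\tau$ over students.
\end{itemize}
Student $i$ \emph{outranks} $j$ at $s$, written $i>_s j$, if $i\rhd_s j$, or if they are tied at $s$ and $i$ precedes $j$ in $\tau$. Let $\rho_i(s)$ be the rank of $s$ in $\succ_i$. If $\rho_i(s)=1$, then $s$ is $i$'s \emph{favorite} and $i$ is a \emph{fan} of $s$.

A matching $\mu$ assigns a school $\mu_i$ to each student. We write $\mu(s)$ for the students assigned to $s$, and $\mu(T)$ for those assigned to a set $T$ of schools. A matching is
\begin{itemize}
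\item \emph{feasible} if $|\mu(s)|\le q_s$ for all $s$;
\item \emph{non-wasteful} if $s\succ_i\mu_i$ implies $|\mu(s)|\ge q_s$;
\item \emph{fair} if $s\succ_i\mu_i$ implies that every member of $\mu(s)$ outranks $i$ at $s$.
\end{itemize}
It is \emph{$\tau$-stable} if it has all three properties. We write $\mu\succsim\lambda$, and say that $\mu$ weakly Pareto-dominates $\lambda$, if $\mu_i\succsim_i\lambda_i$ for all $i$. If also $\mu\ne\lambda$, then $\mu$ Pareto-dominates $\lambda$. Throughout, $\delta=\da(\succ)$ is the outcome of truthful student-proposing DA with the orders $>_s$. It is $\tau$-stable and weakly Pareto-dominates every $\tau$-stable matching \citep{gs}.

A report $\sigma_i$ is a strict order of $S$. A truncated list corresponds to an order with $s_\emptyset$ right after the listed schools. In round $k$ of IA, each student not yet admitted applies to the $k$-th school on her list. Each school permanently admits applicants in the order $>_s$ while it has seats.

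\paragraph{The Appeals Process.} Let $\nu=\ia(\sigma)$ be the first-stage matching. A student may appeal to any school that rejected her. Under the strict rule $r_1$, the appeal of $i$ to $s$ is upheld if and only if $i\rhd_s j$ for some $j\in\nu(s)$. Nobody is displaced. Each student ends at the school she truly prefers among $\nu_i$ and her upheld appeals. This defines the outcome $(\ia\circ r_1)(\sigma)$, which need not be feasible. Unless stated otherwise, an \emph{equilibrium} is a pure Nash equilibrium of $\ia\circ r_1$ under complete information.

\subsection{Preliminary Observations}

The \emph{queue} at $s$ orders applications by round, and within a round by $>_s$.

\begin{lemma}\label{lem:queue}
We have $\nu=\ia(\sigma)$ if and only if, for every $s$, the set $\nu(s)$ consists of the first $q_s$ students (or all, if there are fewer) in the queue formed by the students $i$ who list $s$ no later than $\nu_i$.
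\end{lemma}

\begin{proof}
The IA outcome has this property by definition. Conversely, suppose that $\nu$ has it, and that IA and $\nu$ agree on the admissions made at list positions before $k$. Then the applications that IA generates in rounds $1,\dots,k$ form the initial segment of each of these queues up to position $k$. So IA and $\nu$ also agree at position $k$.
\end{proof}

Now fix $\sigma_{-i}$. A rejected application affects no other decision. Until $i$ is admitted, the other students are therefore treated exactly as in the run of IA without $i$.

\begin{definition}
School $s$ is \emph{unavailable to $i$ in position $k$} if, in the run without $i$, it is filled by $q_s$ students $j$ who all satisfy $j\unrhd_s i$ and who would all precede a round-$k$ application of $i$ in the queue. Otherwise it is \emph{available} in position $k$. It is \emph{closed} to $i$ if it is unavailable in position 1, that is, if $q_s$ students who outrank $i$ list it first.
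\end{definition}

Thus, if $i$ applies to $s$ in round $k$, she is admitted or has her appeal upheld exactly when $s$ is available to her in position $k$.

\begin{lemma}\label{lem:avail}
\begin{enumerate}
\item[(a)] A school available in some position is available in every earlier position. In particular, a closed school cannot be obtained with any report.
\item[(b)] A student admitted in round 1 stays at that school. A school that rejects a student in round 1 is closed to her.
\item[(c)] A profile with outcome $\mu$ is an equilibrium if and only if $s$ is closed to $i$ whenever $s\succ_i\mu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definitions. For (c), a student obtains any school that is not closed to her by listing it first, and by (a) she can obtain no other.
\end{proof}

The next result describes the unrefined equilibria. Call $t$ a \emph{decoy} for $i$ at $\mu$ if $|\mu(t)|\ge q_t$ and every member of $\mu(t)$ outranks $i$ at $t$.

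\begin{proposition}\label{prop:all}
\begin{enumerate}
\item[(a)] Every equilibrium outcome is fair and non-wasteful, and every $\tau$-stable matching is an equilibrium outcome.
\item[(b)] All equilibrium outcomes weakly Pareto-dominate $\delta$ if and only if $\delta$ is the only $\tau$-stable matching.
\item[(c)] With strict priorities, a fair and non-wasteful matching $\mu$ is an equilibrium outcome if and only if, for every $s$, at most $q_s$ members of $\mu(s)$ either have no decoy or have the lowest priority in $\mu(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (a)]
Let $\mu$ be an equilibrium outcome and $s\succ_i\mu_i$. By Lemma~\ref{lem:avail}, $s$ is filled in round 1 by students who outrank $i$ and stay. Any other member of $\mu(s)$ won an appeal against one of them, and so also outranks $i$. Conversely, let $\mu$ be $\tau$-stable and let every student $i$ list $\mu_i$ first. The outcome is $\mu$, and Lemma~\ref{lem:avail}(c) applies.
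\end{proof}

Parts (b) and (c) are not used below and are proved in Appendix~\ref{app:proofs}. Part (b) shows that a general reversal requires a refinement.

\subsection{Incentives}

An \emph{inversion} of $\sigma_i$ is a pair of schools that $\sigma_i$ and $\succ_i$ order differently. Following \citet{bt}, student $i$ is \emph{minimally dishonest} at an equilibrium if every report with fewer inversions gives her a strictly worse school. Suppose that students have utilities for schools and pay $\varepsilon$ per inversion. For all small $\varepsilon>0$, the pure equilibria of that game are exactly the equilibria at which everyone is minimally dishonest.

For $k\le\rho_i(s)$, let $P_i(s,k)$ be the true list of $i$ with $s$ moved up to position $k$.

\begin{lemma}\label{lem:minimal}
Let $i$ end at $s$ in an equilibrium, and let $d$ be the last position, no later than $\rho_i(s)$, in which $s$ is available to her. Then $i$ is minimally dishonest if and only if she reports $P_i(s,d)$.
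\end{lemma}

\begin{proof}
All schools that $i$ prefers to $s$ are closed to her. So $P_i(s,d)$ gives her $s$, with $\rho_i(s)-d$ inversions. If $d=\rho_i(s)$, this is the truthful report and we are done. Otherwise, any report that gives her $s$ lists it in position $d$ or earlier. It therefore lists at least $\rho_i(s)-d$ preferred schools after $s$. To have no further inversion, it must list $s$ in position $d$ and the other schools in their true order.
\end{proof}

With ties, there may be no equilibrium at which everyone is minimally dishonest.

\begin{example}\label{ex:guards}
Three students are tied at two unit-capacity schools, with $\tau=(1,2,3)$. All prefer $s_1$ to $s_2$ to $s_\emptyset$. No appeal can succeed, so every equilibrium outcome is $(s_1,s_2,s_\emptyset)$. Since $s_2$ must be closed to student 3, student 2 lists it first. If students 1 and 3 are minimally dishonest, they are truthful. But then student 2 would obtain $s_2$ by reporting truthfully.
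\end{example}

Student 2 has a good reason to misreport. If she did not, student 3 could take her seat by listing $s_2$ first, and the panel would not give it back. We allow misreports of this kind.

\begin{definition}\label{def:candid}
At an equilibrium with outcome $\mu$, student $i$ is a \emph{guard} if she reports $P_i(\mu_i,1)$ and some student $j$ tied with her at $\mu_i$ has $\mu_i\succ_j\mu_j$. The equilibrium is \emph{candid} if every student is minimally dishonest or a guard.
\end{definition}

With strict priorities there are no guards. With ties, allowing guards only enlarges the set of equilibria that our welfare comparison must cover.

\subsection{The Classical Ranking Does Reverse}

We can now state the main result. It makes no assumption on priorities.

\begin{theorem}\label{thm:main}
For every school choice problem:
\begin{enumerate}
\item[(i)] every candid equilibrium $\sigma$ of $\ia\circ r_1$ satisfies
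\[
(\ia\circ r_1)(\sigma)\succsim\da(\succ);
\]
\item[(ii)] a candid equilibrium exists, and one can be computed in polynomial time.
\end{enumerate}
\end{theorem}

In a candid equilibrium each student moves at most one real school up her true list. Unlike the construction of CHO, the theorem therefore does not rely on truncation.

\begin{proof}
For (i), we show that the students who fall below DA hold one another's DA seats, and that the last of them in the tie-break misreports needlessly. For (ii), we compute a target matching by raising cutoffs. We then run an auxiliary version of IA to find the last moment at which each vulnerable student can safely apply to her target.

\paragraph{Students who fall below DA.}
For a matching $\mu$, let
\[
B=\{i\in I:\delta_i\succ_i\mu_i\},\qquad T=\{\delta_i:i\in B\}.
\]

\begin{lemma}\label{lem:decomp}
If $\mu$ is fair and non-wasteful, then $\mu(T)=\delta(T)$, and $|\mu(s)|=q_s$ for all $s\in T$. In particular, $\mu_i\in T$ for all $i\in B$.
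\end{lemma}

\begin{proof}
Let $s=\delta_b$ with $b\in B$. Since $s\succ_b\mu_b$, we have $|\mu(s)|\ge q_s$, and every $j\in\mu(s)$ outranks $b$. Fairness of $\delta$ gives $\delta_j\succsim_j s$. So either $\delta_j=s$ or $j\in B$, and in both cases $\delta_j\in T$. Hence $\mu(T)\subseteq\delta(T)$ and
\[
\sum_{s\in T}q_s\le|\mu(T)|\le|\delta(T)|\le\sum_{s\in T}q_s .
\]
Equality holds throughout.
\end{proof}

\paragraph{Every candid equilibrium dominates DA.}
Let $\sigma$ be candid, with outcome $\mu$. By Proposition~\ref{prop:all}(a), $\mu$ is fair and non-wasteful. We use only two consequences of Lemma~\ref{lem:minimal} and Definition~\ref{def:candid}.
\begin{itemize}
\item[(P1)] Every school that a student $i$ lists before $\mu_i$ is one she prefers to $\mu_i$.
\item[(P2)] If $i$ is not a guard, lists $\mu_i$ first, and is not a fan of $\mu_i$, then $\mu_i$ is unavailable to her in position 2.
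\end{itemize}

Suppose that $B\neq\varnothing$. Let $i$ be the last member of $B$ in $\tau$, and let $s=\mu_i$. By Lemma~\ref{lem:decomp}, $|\mu(s)|=q_s$ and $s=\delta_b$ for some $b\in B$, necessarily with $b\ne i$. School $s$ is closed to $b$, so it is filled in round 1 by students who stay. These students are all of $\mu(s)$. Thus $i$ lists $s$ first, although it is not her favorite. By fairness $i>_s b$. Since $b$ precedes $i$ in $\tau$, this forces $i\rhd_s b$.

We claim that
\begin{equation}\label{eq:key}
h\notin\mu(s)\ \text{ and }\ h\unrhd_s i\quad\Longrightarrow\quad\mu_h\succ_h s.
\end{equation}
Indeed, such a student has $h\rhd_s b$, so $\delta_h\succsim_h s$. If $s\succ_h\mu_h$, then $h\in B$. So $h$ precedes $i$ in $\tau$, and therefore $h>_s i$. This contradicts the fairness of $\mu$.

By \eqref{eq:key}, $i$ is not a guard. By (P2), in the run without $i$, school $s$ is filled within two rounds by $q_s$ students whose priority is at least as high as hers. One of them, $h$, is not in $\mu(s)$, because $\mu(s)\setminus\{i\}$ has only $q_s-1$ members. By \eqref{eq:key} and (P1), $h$ lists $\mu_h$ before $s$. As $s$ is in one of her first two positions, she lists $\mu_h$ first. By Lemma~\ref{lem:avail}, she is admitted there in round 1 under $\sigma$. She is then also admitted in round 1 of the run without $i$, and never applies to $s$. This contradiction proves (i).

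\paragraph{The target matching.}
For a set $X$ of students, let $K_s(X)$ consist of the members of $X$ who are fans of $s$ or who belong to the lowest priority class at $s$ that is present in $X$.

Consider the following procedure. Initially no school bars anyone. At each step, every student demands her best school among those that have not barred her. Let $X_s$ be the set of students who demand $s$. If $|K_s(X_s)|>q_s$ for some $s$, choose one such school. It permanently bars the $>_s$-lowest member of $X_s$ and everyone whom she outranks. The procedure stops after at most $m|I|$ steps.

From now on, $\mu$ denotes the matching given by the final demands, and $K_s=K_s(\mu(s))$. Then $|K_s|\le q_s$ for every $s$. Call a school \emph{contested} if it has barred someone. If $t\succ_i\mu_i$, then $t$ has barred $i$, so $t$ is contested and every member of $\mu(t)$ outranks $i$.

\begin{lemma}\label{lem:target}
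If $s$ is contested, then $|K_s|=q_s$. Moreover, there is a student $j$ with $s\succ_j\mu_j$ such that every member of $K_s$ is a fan of $s$ or is tied with $j$ at $s$.
\end{lemma}

\begin{proof}
Consider the last step at which $s$ bars students. Let $X$ be the set demanding $s$ just before that step, and let $j$ be its lowest member. Then $s\succ_j\mu_j$. The students in $X\setminus\{j\}$ demand $s$ until the end, and every member of $\mu(s)$ outranks $j$. Each member of $K_s(X)\setminus\{j\}$ is a fan of $s$ or is tied with $j$, and so belongs to $K_s$. Since $|K_s(X)\setminus\{j\}|\ge q_s\ge|K_s|$, the two sets coincide.
\end{proof}

\paragraph{Reserved IA.}
Define a preliminary profile $\sigma^0$. If $s$ is contested, each $i\in K_s$ reports $P_i(s,1)$. Everyone else reports truthfully.

Let $s$ be an uncontested real school. All its fans are in $K_s$. Let $A_s$ be the set of non-fans in $K_s$, whom we call the \emph{anchors} of $s$. They lie in the lowest priority class of $\mu(s)$. Put $n_s=q_s-|A_s|$, so that $s$ has at most $n_s$ fans. An \emph{outsider} at $s$ is an applicant who is not in $A_s$.

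Run IA on $\sigma^0$, treating the applications to each school one at a time in queue order, with one change. Suppose that a school $s$ with $A_s\ne\varnothing$ receives an $(n_s+1)$-th outsider $o_s$, and that each of its first $n_s+1$ outsiders has priority at least as high as its anchors. Then $s$ becomes \emph{reserved}: it rejects $o_s$ and all later outsiders, and it admits each anchor whenever she applies. At most $n_s+|A_s|=q_s$ students precede $o_s$, so a reserved school has admitted all of them. Let $\nu$ be the resulting matching.

The round-1 applicants to a contested school $t$ are the members of $K_t$ and possibly some fans whom $t$ has barred. So $t$ admits exactly $K_t$. Each student $i$ is therefore rejected by any school she prefers to $\mu_i$, and eventually applies to $\mu_i$. In particular, a reserved school admits exactly its anchors and its first $n_s$ outsiders.

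The round-1 applicants to an uncontested school are its fans, and all are admitted. Hence, at a reserved school $s$, student $o_s$ applies in some round $f_s\ge2$.

\paragraph{Constructing the report profile.}
For an anchor $i$ of a reserved school $s$, let
\[
d_i=\begin{cases}f_s&\text{if }i>_s o_s,\\ f_s-1&\text{otherwise.}\end{cases}
\]
This is the last position in which her application would precede that of $o_s$. In the profile $\sigma^*$, she reports $P_i(s,\min\{d_i,\rho_i(s)\})$. All other students report as in $\sigma^0$.

\paragraph{Implementation.}
We first use Lemma~\ref{lem:queue} to check that $\ia(\sigma^*)=\nu$. Compare the queues defined by $\sigma^*$ and $\nu$ with those of Reserved IA. The only difference is that some anchors of reserved schools apply to their own school earlier, and skip some rejected applications to contested schools.
\begin{itemize}
\item At a contested school $t$, the members of $K_t$ still head the queue.
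\item At a reserved school $s$, the students who precede $o_s$ are exactly the anchors and the first $n_s$ outsiders. These are the $q_s$ members of $\nu(s)$.
\item At every other school, the queue is unchanged and Reserved IA followed the usual rule.
\end{itemize}
So $\ia(\sigma^*)=\nu$.

We next show that the final outcome is $\mu$. Any school $t\succ_i\mu_i$ is closed to $i$, because the $q_t$ members of $K_t$ outrank her and list $t$ first. She applies to $s=\mu_i$, so it suffices to show that her appeal is upheld if $s$ rejects her. There are two cases.

First, suppose that $K_s\subseteq\nu(s)$. Then $i\notin K_s$. So she has strictly higher priority than the lowest class of $\mu(s)$, whose members are in $\nu(s)$. Her appeal is upheld.

Second, suppose that some member of $K_s$ is rejected by $s$. Then $s$ is uncontested and not reserved, and that member is an anchor. As $s$ is full, it has admitted its first $n_s+1$ outsiders. As it is not reserved, one of them has strictly lower priority than the anchors, and hence than $i$. Her appeal is again upheld.

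Thus $(\ia\circ r_1)(\sigma^*)=\mu$, and $\sigma^*$ is an equilibrium by Lemma~\ref{lem:avail}(c).

\paragraph{$\sigma^*$ is candid.}
Truthful students are minimally dishonest. A non-fan in $K_s$, for a contested school $s$, is a guard by Lemma~\ref{lem:target}. The remaining students are the anchors $i$ of reserved schools $s$ with $d_i<\rho_i(s)$. By Lemma~\ref{lem:minimal}, we must show that $s$ is unavailable to such a student in position $d_i+1$.

Under $\sigma^*$, school $s$ rejects nobody before round $f_s$. Deleting $i$ therefore changes no decision about another student before round $f_s$, and so no other application up to and including round $f_s$. In the run without $i$, school $s$ is thus filled by the other anchors and the first $n_s+1$ outsiders, the last of all these students being $o_s$. They all have priority at least as high as $i$, and they would all precede an application by $i$ in round $d_i+1$. So $s$ is unavailable in that position. Each step of the construction takes polynomial time, which proves (ii).
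\end{proof}

Part (i) does not depend on how inversions are weighted. Appendix~\ref{app:proofs} shows that (P1) and (P2) hold as soon as no student, guards aside, can undo an \emph{adjacent} inversion without loss. Hence (i) holds for every sufficiently small lying cost that falls when an adjacent inversion is undone.

\subsection{The Size of the Gains}

With strict priorities, the candid outcomes can be located precisely. For $k\in\{1,2\}$, let $\mu^{(k)}_i$ be $i$'s best school in the set
\[
\bigl\{s\in S:\ |\{j: j>_s i,\ \rho_j(s)\le k\}|<q_s\bigr\}.
\]
Thus $\mu^{(1)}_i$ is the best school that $i$ could obtain under IA if she were the only student to act strategically. With appeals, all students can obtain these schools at once.

\begin{theorem}\label{thm:strict}
Suppose that priorities are strict, and consider any candid equilibrium, with outcome $\mu$.
\begin{enumerate}
\item[(i)] We have $\mu^{(1)}\succsim\mu\succsim\mu^{(2)}$. The upper bound is attained by a candid equilibrium from which no coalition can deviate to the strict benefit of all its members. It weakly Pareto-dominates the outcome of the equilibrium constructed by CHO.
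\item[(ii)] No feasible matching Pareto-dominates $\mu$. If $\mu^{(1)}\ne\da(\succ)$, and in particular if $\da(\succ)$ is Pareto-inefficient, then $\mu$ Pareto-dominates $\da(\succ)$.
\item[(iii)] At most $m$ students misreport. If no real school $s$ has between $q_s-1$ and $q_s+m-2$ fans, then $\mu=\mu^{(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We establish the upper bound, describe who misreports and how schools become closed, and then derive the three parts.

\paragraph{The upper bound.}
Take any equilibrium in which every student who ends at her favorite lists it first. Candid equilibria have this property. So does the equilibrium of CHO, in which each student either lists her final school first or is truthful down to it. Suppose that $i$ ends at $s$ although $q_s$ fans of $s$ outrank her. School $s$ is not closed to $i$, so it is not closed to these fans. They must then end at $s$ and list it first. But this closes $s$ to $i$, a contradiction. So $\mu^{(1)}$ weakly Pareto-dominates the outcome.

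\paragraph{Misreports.}
Let $\nu$ be the first-stage matching of the given candid equilibrium. Suppose that $i$ misreports, and let $s=\mu_i$. By Lemma~\ref{lem:minimal}, she reports $P_i(s,d)$, where $s$ is available in position $d$ but not in position $d+1$. In the run without $i$, school $s$ is therefore filled in round $d+1$, and not earlier, by a set $R$ of students who outrank her.

Hence $i$ is admitted in round $d$, school $s$ rejects nobody in that round, and the applications in round $d+1$ are the same in both runs. So $\nu(s)$ consists of $i$ and all but one member of $R$. The remaining member, $h$, is rejected in round $d+1$. In particular, a student who misreports ends at her first-stage school, which is real, and she has the lowest priority among its first-stage occupants. There is at most one such student per real school.

\paragraph{Closed schools.}
Let $s\succ_j\mu_j$. The $q_s$ students admitted to $s$ in round 1 outrank $j$, and at most one of them misreports. So either
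\begin{itemize}
\item[(A)] all of them are fans of $s$, or
\item[(B)] exactly one is not a fan, and she misreports with $d=1$.
\end{itemize}
In case (B), the student $h$ found above outranks $j$, is rejected by $s$ in round 2, and has her appeal upheld. She cannot end at a better school. By (P1) she would have to list it first, and her first-listed school rejected her. So she ends at $s$ on appeal. She is therefore truthful, and $\rho_h(s)=2$. Note also that $|\mu(s)|>q_s$ in case (B).

\paragraph{Part (i).}
In both cases, $q_s$ students who outrank $j$ have $s$ among their two best schools. This gives $\mu\succsim\mu^{(2)}$. If case (B) never occurs, the same reasoning gives $\mu\succsim\mu^{(1)}$, and so $\mu=\mu^{(1)}$.

With strict priorities, Lemma~\ref{lem:target} shows that under $\sigma^*$ every contested school is filled in round 1 by fans. So $\sigma^*$ yields $\mu^{(1)}$. These fans cannot gain, and so belong to no deviating coalition. Their reports keep every school closed to those who prefer it to their own, whatever a coalition does.

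\paragraph{Part (ii).}
If $\mu$ is feasible, case (B) never occurs, so $\mu=\mu^{(1)}$. Thus $\mu=\delta$ implies $\mu^{(1)}=\delta$. By Theorem~\ref{thm:main}, $\mu$ Pareto-dominates $\delta$ whenever $\mu^{(1)}\ne\delta$.

Now let $\lambda\succsim\mu$ be feasible, and let $U=\{s:|\mu(s)|\ge q_s\}$. Non-wastefulness gives $\mu(U)\subseteq\lambda(U)$, so $|\mu(U)|\le\sum_{s\in U}q_s$ and $\mu$ is feasible. Then any school that a student prefers to her own is filled by fans, whom $\lambda$ must keep there. So $\lambda=\mu$. Applied to $\mu^{(1)}$, this shows that an inefficient $\delta$ differs from $\mu^{(1)}$.

\paragraph{Part (iii).}
We have already bounded the number of misreports. In case (B), $s$ rejects nobody in round 1, so exactly $q_s-1$ fans list it first. Any other fan of $s$ misreports and ends at another real school, so there are at most $m-1$ of them. Case (B) therefore requires $s$ to have between $q_s-1$ and $q_s+m-2$ fans.
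\end{proof}

The gain over CHO's equilibrium can be large. Let $n$ students have the same preferences over $n$ acceptable unit-capacity schools, with a common strict priority. CHO's construction returns the DA outcome, in which the $k$-th student gets the $k$-th school. Under $\mu^{(1)}$, every student except the first gets the second school. This also shows that the added seats can be concentrated at one school.

\begin{corollary}\label{cor:random}
Consider $n$ students and $n$ unit-capacity schools, all acceptable, with independent and uniformly random strict preferences and priorities. As $n\to\infty$, the expected average rank in the best candid equilibrium tends to $e/(e-1)\approx1.58$. In the worst candid equilibrium, it is at most $2/(1-e^{-2})+o(1)\approx2.31$.
\end{corollary}

The proof is in Appendix~\ref{app:proofs}. Under DA, the expected average rank in these markets is asymptotic to $\ln n$ \citep{pittel}.

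\subsection{The Limits of the Reversal}

Three examples show that the natural further strengthenings are false. We list only acceptable schools, and capacities are one unless stated otherwise.

\begin{example}[Appeals and the single tie-break are both needed]
Student 1 ranks $s_1,s_2$, student 2 ranks $s_2,s_1$, student 3 accepts only $s_1$, and student 4 accepts only $s_2$. The order $>_{s_1}$ is $2,1,3,4$ and the order $>_{s_2}$ is $1,2,4,3$. DA gives students 1 and 2 their favorites. Let each of them list her second choice first, and let the others be truthful. This is an equilibrium in which both get their second choice.

If no appeal can succeed, either student would be left unassigned by reporting truthfully. Everyone is then minimally dishonest. This is the case under IA without appeals. It is also the case under $\ia\circ r_1$ if all students are tied and the two orders are school-specific tie-breaks.
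\end{example}

\begin{example}[With ties, the improvement need not be strict]
Student 1 ranks $s_1,s_2$, student 2 ranks $s_2,s_1$, and student 3 accepts only $s_1$. At $s_1$, students 2 and 3 are tied above student 1. At $s_2$, students 1 and 2 are tied below student 3. With $\tau=(1,2,3)$, we have $\delta=(s_2,s_1,s_\emptyset)$, which is inefficient.

Let $\mu\succsim\delta$ be any equilibrium outcome. A successful appellant has been rejected by both real schools, so their first-stage occupants stay. Student 1 can win no appeal. If she occupied $s_1$, fairness would require student 3 to join her on appeal. Student 3 would then have been rejected by $s_2$ in round 1, which is impossible. So student 1 occupies $s_2$, and student 2, who has no claim against her, ends at $s_1$. Students 2 and 3 are tied there and cannot both end there. Hence $\mu=\delta$.
\end{example}

\begin{example}[Fixed lying costs and mixed equilibria]\label{ex:mixed}
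The schools are $s_1,\dots,s_4$, $x$ and $y$, with $q_y=4$. The students are $g$ and, for each $k$ modulo 4, students $k$, $h_k$ and $\ell_k$. Priorities are strict, and students who are not shown come last.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\succ_k: & s_k,\ s_{k+1},\ s_{k-1} & >_{s_k}: & h_k,\ k+1,\ k-1,\ k\\
\succ_{h_k}: & x,\ y,\ s_k & >_y: & h_1,\dots,h_4,\ \ell_1,\dots,\ell_4\\
\succ_{\ell_k}: & y & >_x: & g\\
\succ_g: & x & &
\end{array}
\]
DA assigns each student $k$ to $s_k$. Let $g$, the $h_k$ and the $\ell_k$ be truthful. Whatever students $1,\dots,4$ do, $g$ gets $x$ and the $\ell_k$ get $y$ in round 1, while each $h_k$ wins $y$ on appeal. So truth-telling is optimal for them. In the first stage, $h_k$ applies to $s_k$ in round 3.

Let each student $k$ list $s_{k-1}$ first. Her two better schools are closed to her, so this is an equilibrium. If she were truthful, she would lose $s_{k-1}$ to $h_{k-1}$ in round 3 and be unassigned. The equilibrium therefore survives any small \emph{fixed} cost of lying, although four students are worse off than under DA.

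Appendix~\ref{app:proofs} shows that, for suitable utilities and every small cost per inversion, this problem also has a \emph{mixed} equilibrium in which these four students are worse off than under DA.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Without appeals, no equilibrium of Immediate Acceptance gives any student a better school than Deferred Acceptance does. With appeals, no candid equilibrium gives any student a worse one, and a candid equilibrium always exists. The reversal thus does not depend on families coordinating on a particular equilibrium. It needs only that they avoid misreports that serve no purpose. Whether these gains justify the seats that panels add is a separate question, which calls for a model in which crowding is costly.

\appendix

\section{Proofs Omitted in Main Text}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:all}}

\begin{proof}[Proof of (b)]
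Any $\tau$-stable matching other than $\delta$ is an equilibrium outcome that $\delta$ Pareto-dominates. Conversely, let $\mu$ be an equilibrium outcome with $B\ne\varnothing$, where $B$ and $T$ are as in Lemma~\ref{lem:decomp}. Let $\lambda_i$ be the worse of $\mu_i$ and $\delta_i$, so that $\lambda\ne\delta$. By that lemma and its proof, $\lambda(s)=\mu(s)$ for $s\in T$ and $\lambda(s)=\delta(s)$ for $s\notin T$. So $\lambda$ is feasible.

To see that $\lambda$ is $\tau$-stable, let $s\succ_i\lambda_i$. We show that $\lambda(s)$ consists of $q_s$ students who outrank $i$.

Suppose first that $s=\delta_b$ with $b\in B$. If $s\succ_i\mu_i$, the claim follows from the fairness of $\mu$. If $s\succ_i\delta_i$, then $b$ outranks $i$, and every member of $\mu(s)$ outranks $b$.

Suppose next that $s\notin T$. The claim is clear if $s\succ_i\delta_i$. Otherwise $s\succ_i\mu_i$, so $\mu(s)$ has at least $q_s$ members. They all outrank $i$, and none is in $B$. Either $\mu(s)=\delta(s)$, or some $j\in\mu(s)$ prefers $s$ to $\delta_j$. In the latter case, $\delta(s)$ consists of $q_s$ students who outrank $j$, and hence $i$.
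\end{proof}

\begin{proof}[Proof of (c)]
Let $\mu$ be an equilibrium outcome. A school that rejects a student in round 1 is a decoy for her, by the argument in part (a). So the members of $\mu(s)$ with no decoy are admitted to $s$ in round 1. If $s$ is filled in round 1, the lowest member of $\mu(s)$ is also among the $q_s$ students admitted then. If it is not, at most $q_s-1$ members have no decoy. In both cases the condition holds.

Conversely, suppose that the condition holds. For each $s$, choose a set $R_s\subseteq\mu(s)$ of size $\min\{q_s,|\mu(s)|\}$ that contains the lowest member and all members with no decoy. Let the members of $R_s$ list $s$ first. Let every other student $i$ list a decoy first and $\mu_i$ second. In round 1, each school $s$ admits exactly $R_s$. Every other member of $\mu(s)$ is rejected by $s$ in round 2 and wins her appeal against the lowest member. By fairness and non-wastefulness, any school that $i$ prefers to $\mu_i$ is closed to her. So the profile is an equilibrium with outcome $\mu$.
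\end{proof}

\subsection{Adjacent inversions suffice for Theorem~\ref{thm:main}(i)}

Guards satisfy (P1) and (P2) trivially. Let $i$ end at $s$ in an equilibrium, and suppose that undoing any adjacent inversion would make her strictly worse off.

If (P1) fails, let $t$ be the last school listed before $s$ that she likes less than $s$. The next school on her list is $s$ or a preferred, and hence closed, school. Swap the two. School $t$ would still reject her one round later, and $s$ is listed no later than before. She still obtains $s$, a contradiction.

If (P2) fails, she lists $s$ first and is admitted there. The rest of her list is then irrelevant, so it must be in true order, and her favorite is second. Her favorite is closed to her, and $s$ is available in position 2. Swapping the first two schools still gives her $s$, a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:random}}

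\begin{proof}
Fix $i$ and $k\in\{1,2\}$. Let $N$ be the number of real schools in the set that defines $\mu_i^{(k)}$. This set is independent of $\succ_i$, so the expected rank of $\mu^{(k)}_i$ given $N$ is $(n+1)/(N+1)$. The number $Z$ of other students who have a given school among their $k$ best is binomial with parameters $n-1$ and $k/n$. Hence
\[
\frac{\mathbb E[N]}{n}=\mathbb E\Bigl[\frac1{1+Z}\Bigr]=\frac{1-(1-k/n)^n}{k}\longrightarrow\frac{1-e^{-k}}{k}.
\]
The variable $N$ is a function of $2n-1$ independent orders, and changing one of them changes $N$ by at most $k$. The bounded differences inequality \citep{mcd} gives
\[
\Pr\bigl(|N-\mathbb E[N]|\ge\eta n\bigr)\le2e^{-\eta^2n/k^2}\qquad\text{for every }\eta>0.
\]
Since $(n+1)/(N+1)\le n+1$, the expected rank tends to $k/(1-e^{-k})$. Now apply Theorem~\ref{thm:strict}(i).
\end{proof}

\subsection{The mixed equilibrium in Example~\ref{ex:mixed}}

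Give student $k$ utilities $7$, $4$ and $0$ for $s_k$, $s_{k+1}$ and $s_{k-1}$, utility $-25$ for $s_\emptyset$, and less for the other schools. Let the cost per inversion be $\varepsilon\in[0,1]$. The students $g$, $h_k$ and $\ell_k$ are truthful. Each student $k$ independently submits one of the lists
\[
M=(s_{k+1},s_k,s_{k-1},\dots),\qquad L=(s_k,s_{k-1},s_{k+1},\dots)
\]
with probability $1/2$ each. Both lists have one inversion. We first compute payoffs before costs.

Any list that starts with $s_{k+1}$, including $M$, secures that school in round 1 and yields $4$.

The list $L$ yields $7$ if $k-1$ plays $L$. If $k-1$ plays $M$, then $s_k$ is closed to $k$, and there are two cases. If $k+2$ plays $L$, student $k$ is admitted to $s_{k-1}$ in round 2. If $k+2$ plays $M$, she is rejected there, has a winning appeal, and reaches $s_{k+1}$ in round 3. She then wins $s_{k+1}$ on appeal if $k+1$ plays $L$, and otherwise loses it to $h_{k+1}$. So $L$ yields $7/2+4/8=4$.

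A list that starts with $s_{k-1}$ yields $0$. A list with $s_{k-1}$ second and any school other than $s_{k+1}$ first does no better than $L$ in any of the cases above.

For the remaining lists, consider the event that $k-1$ and $k+1$ play $M$ and $k+2$ plays $L$, which has probability $1/8$. School $s_k$ is then closed to $k$. Student $k+2$ reaches $s_{k+1}$ in round 2, so that school is available only in position 1. School $s_{k-1}$ is available only in positions 1 and 2. Every remaining list, including the truthful one, therefore yields at most $(7\cdot7-25)/8=3$.

Net of costs, no list yields more than $4-\varepsilon$. The profile is thus an equilibrium, and each student $k$ gets $4-\varepsilon$, against $7$ under DA. \qed

\section{Analyzing $r_2$}\label{app:r2}

CHO's probabilistic rule $r_2$ upholds every appeal that $r_1$ upholds, and every other appeal independently with probability $p\in(0,1)$. A rejection by a closed school thus gives the student a lottery \emph{ticket} for that school. CHO exhibit one profile that dominates DA and from which no deviation is stochastically dominant. We show that tickets can replace lying costs, and we use Nash equilibrium in expected utility.

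Fix utilities $u_i$ representing $\succ_i$. A report is \emph{order-preserving} if the schools listed before $s_\emptyset$ are acceptable and in their true order. These are the dropping strategies of \citet{kp}. Deviations are unrestricted.

\begin{theorem}\label{thm:r2}
Suppose that priorities are strict and that there are no lying costs.
\begin{enumerate}
\item[(i)] For every $p\in(0,1)$, every pure Nash equilibrium of $\ia\circ r_2$ in order-preserving reports gives each student $i$ expected utility at least $u_i(\delta_i)$.
\item[(ii)] For all sufficiently small $p$, there is such an equilibrium in which every realized outcome weakly Pareto-dominates $\mu^{(1)}$, and which every student weakly prefers to truthful $\da\circ r_2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
For $k\in\{1,2\}$, let $B_k$ be the set of students $i$ who apply within $k$ rounds to a school they like less than $\delta_i$. Let $T_k=\{\delta_i:i\in B_k\}$.

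A student $i\in B_1$ surely ends below $\delta_i$, so $\delta_i$ is closed to her. A student $i\in B_2\setminus B_1$ is rejected in round 1 by some school $x$. She gets $x$ with probability $p$, and otherwise ends below $\delta_i$. The list $(x,\delta_i)$ would be better if $\delta_i$ were available in position 2, so it is not. In both cases, for $i\in B_k$, school $\delta_i$ is filled within $k$ rounds by students who outrank $i$. Each of them is assigned to that school by $\delta$ or belongs to $B_k$. Counting as in Lemma~\ref{lem:decomp}, we obtain:
\begin{equation}\label{eq:r2}
\text{the students admitted to $T_k$ within $k$ rounds are exactly those in }\delta(T_k)\supseteq B_k.
\end{equation}

Suppose that $i\in B_1$. By \eqref{eq:r2}, she is admitted in round 1 to a school $s=\delta_b$ with $b\in B_1$, and $i>_s b$. If $s$ were available to her in position 2, the list $(\delta_i,s)$ would give her a ticket at no risk. So, in the run without $i$, school $s$ is filled within two rounds by students who outrank her. One of them, $h$, is not admitted to $s$ in the actual run. As $h>_s i$, she does not list $s$ first. She is therefore rejected in round 1 in both runs, and is rejected by $s$ in round 2 of the actual run.

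Since $h>_s b$, we have $\delta_h\succsim_h s$. By \eqref{eq:r2} with $k=1$, we have $\delta_h\ne s$. So $h\in B_2$, and yet she is not admitted within two rounds. This contradicts \eqref{eq:r2} with $k=2$.

Hence $B_1=\varnothing$. If $\delta_i$ were closed to $i$, one of the students who outrank her and list it first would be assigned by $\delta$ to a better school, and so would be in $B_1$. Every student can therefore secure $\delta_i$ by listing it first.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mu=\mu^{(1)}$. Each student $i$ reports truthfully down to $\mu_i$ and truncates, with the following exceptions. Suppose that $s$ has fewer than $q_s$ fans and $|\mu(s)|>q_s$. Let $a$ be the lowest member of $\mu(s)$, and let $f\ge2$ be the $q_s$-th smallest of the ranks $\rho_j(s)$ with $j\in\mu(s)\setminus\{a\}$. If $\rho_a(s)\ge f$, then $a$ is \emph{exceptional}: she lists her $f-2$ best schools and then $s$.

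A school $s$ with at least $q_s$ fans is filled in round 1 by its $q_s$ highest-priority fans, and every other member of $\mu(s)$ outranks the lowest of them. This closes to each student $i$ all schools that she prefers to $\mu_i$. Any other school $s$ receives applications only from $\mu(s)$, and admits either all of them or a set containing the lowest. So each student obtains $\mu_i$ or better with certainty.

A student who is not exceptional holds a ticket for every school that she prefers to $\mu_i$. She cannot gain by deviating. Since $\mu_i\succsim_i\delta_i$, she is also at least as well off as under $\da\circ r_2$.

For an exceptional student $a$, school $s$ is unavailable from position $f$ onward, and it admits her directly in earlier positions. A list that secures $s$ therefore carries at most $f-2$ tickets, and she holds the best $f-2$. Any other list leaves her below $s$ with probability at least $1-mp$, and is unprofitable for small $p$. Finally, $s\succ_a\delta_a$. Otherwise $\delta_a=s$, and fairness of $\delta$ together with $\mu\succsim\delta$ would give $\mu(s)\subseteq\delta(s)$, exceeding the capacity. For small $p$, she too prefers this equilibrium to $\da\circ r_2$.
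\end{proof}

\end{document}
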